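# Strong Normalization and Undecidable Equality in Graded Modal Dependent Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Graded Modal Dependent Type Theory (GrTT) of Moon, Eades and Orchard uses a semiring to record how variables are used in terms and in types. Its strong normalization was known for β-reduction in a fragment with two universes. We prove strong normalization for the whole theory, for βη-reduction, over every semiring. We also show that the grade vectors of a judgment are determined by its context, subject and type. We then ask whether normalization decides judgmental equality, and find that it does not. Over every semiring, equality of well-typed normal terms is undecidable, and it stays so if any one of the three η-rules is kept. With none of them, it is decidable whenever equality of grades is.

## 1 Introduction

A dependent type checker has to compare types, and types contain programs. The usual metatheory therefore has two steps: one shows that well-typed programs normalize, and one decides equality by comparing normal forms. A graded theory adds a further obligation, since normalization must respect the usage recorded in each judgment.

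GrTT [16] is particularly demanding here. Whereas Quantitative Type Theory [4] counts computational uses only, GrTT also counts uses in the type and in the context, and its equality judgment is itself graded. Moon, Eades and Orchard adapt a proof of Geuvers [11] to obtain strong normalization under three restrictions: there are two universe levels, no variable ranges over the upper universe, and only β-reduction is considered.

Abel, Danielsson and Eriksson [1] have since proved normalization and decidable equality for a related graded theory, later extended with universe levels [9]. Their abstractions and applications carry grades, and their dependent eliminators carry motives. GrTT has neither annotation. To see why this matters, take a variable $b$ of modal type and consider

$$(\mathsf{let}\ \square y=b\ \mathsf{in}\ \lambda w.c)\;t .$$

The match on $b$ keeps the abstraction from meeting its argument. The term is normal if $c$ and $t$ are, yet it does not record the type of $w$. That hidden type helps to determine the grades of the term, and also which equations apply to $t$.

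We remove all three restrictions from the normalization theorem and determine the effect of such hidden types. They never make the grades ambiguous, but they do make equality undecidable.

Section 2 recalls GrTT, and Section 3 gives three examples of hidden types. Section 4 proves uniqueness of grades (Theorem 1), strong normalization (Theorem 2) and type preservation. Section 5 settles decidability for every subset of the η-rules (Theorems 3 and 4). Section 6 discusses related work. The longer inductions are in Appendix A.

## 2 GrTT

### 2.1 Syntax

Grades $s,r,q$ range over a semiring $\mathcal R$, which need not be commutative. Levels are natural numbers. Terms and patterns are

$$t,A,B::=x\mid U_l\mid \Pi_{s,r}(x{:}A).B\mid\lambda x.t\mid t\,t'\mid\Sigma_r(x{:}A).B\mid(t,t')\mid\square_sA\mid\square t\mid\mathsf{let}\ \pi=t\ \mathsf{in}\ t',$$

$$\pi::=(x,y)\mid\square x .$$

Here $U_l$, $\Pi$ and $\Sigma$ are the universes, function types and tensors of [16]. These and $\square_sA$ are the *type formers*. The *constructor forms* are the type formers, abstractions, pairs and boxes. We write $A\to B$ for $\Pi_{0,0}(\_{:}A).B$.

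### 2.2 Typing Judgments and Rules

We write the judgment $(\Delta\mid\sigma\mid\tau)\odot\Gamma\vdash t:A$ as $\Gamma\vdash t:A\,[\sigma;\tau]$, attaching each row of $\Delta$ to its declaration $x:^\alpha A$. The vector $\sigma$ records use in $t$, and $\tau$ records use in $A$. Vectors are padded with zeros, and $e_x$ is the unit vector at $x$.

In the table, $\Gamma$ is implicit, and $\Pi$ and $\Sigma$ stand for $\Pi_{s,r}(x{:}A).B$ and $\Sigma_r(x{:}A).B$. Premise (A) is $A:U_i\,[\alpha;0]$, and premise (B) is $x:^\alpha A\vdash B:U_j\,[\beta,r;0]$. The empty context is well formed, and (A) makes $\Gamma,x:^\alpha A$ well formed.

| Rule | Premises | Conclusion |
|---|---|---|
| Type | $\Gamma$ well formed | $U_l:U_{l+1}\,[0;0]$ |
| Var | $\Gamma$ well formed, containing $x:^\alpha A$ | $x:A\,[e_x;\alpha]$ |
| $\Pi,\Sigma$ | (A), (B) | $\Pi,\Sigma:U_{\max(i,j)}\,[\alpha+\beta;0]$ |
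| $\square$ | (A) | $\square_sA:U_i\,[\alpha;0]$ |
| $\lambda_i$ | (B), $\ x:^\alpha A\vdash t:B\,[\sigma,s;\beta,r]$ | $\lambda x.t:\Pi\,[\sigma;\alpha+\beta]$ |
| $\lambda_e$ | (B), $\ f:\Pi\,[\sigma;\alpha+\beta]$, $\ a:A\,[\rho;\alpha]$ | $f\,a:B[a]\,[\sigma+s\rho;\beta+r\rho]$ |
| $\otimes_i$ | (B), $\ a:A\,[\sigma;\alpha]$, $\ b:B[a]\,[\rho;\beta+r\sigma]$ | $(a,b):\Sigma\,[\sigma+\rho;\alpha+\beta]$ |
| $\otimes_e$ | $p:\Sigma\,[\sigma;\alpha+\beta]$, $\ z:^{\alpha+\beta}\Sigma\vdash C:U_l\,[\gamma,q;0]$, $\ x:^\alpha A,y:^{\beta,r}B\vdash c:C[(x,y)]\,[\rho,s,s;\gamma,q,q]$ | $\mathsf{let}\,(x,y)=p\ \mathsf{in}\ c:C[p]\,[\rho+s\sigma;\gamma+q\sigma]$ |
| $\square_i$ | $a:A\,[\sigma;\alpha]$ | $\square a:\square_sA\,[s\sigma;\alpha]$ |
| $\square_e$ | $p:\square_sA\,[\sigma;\alpha]$, $\ z:^\alpha\square_sA\vdash C:U_l\,[\gamma,q;0]$, $\ x:^\alpha A\vdash c:C[\square x]\,[\rho,s;\gamma,sq]$ | $\mathsf{let}\,\square x=p\ \mathsf{in}\ c:C[p]\,[\sigma+\rho;\gamma+q\sigma]$ |
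| Conv | $t:A\,[\sigma;\tau]$, $\ A\le B\,[\tau]$ | $t:B\,[\sigma;\tau]$ |

*Equality.* The judgment $t=t':A\,[\sigma;\tau]$ is reflexive on typed terms, symmetric, transitive and closed under Conv. Each rule from $\Pi$ to $\square_e$ has a congruence rule, in which the premises on immediate subterms become equations and the types follow the left-hand sides. The congruence for $\lambda_i$ omits (B). We read the congruences for tensors and pairs in this way; Figure 4 of [16] misprints their indices.

The β-rules are

$$(\lambda x.t)\,a=t[a],\qquad \mathsf{let}\,(x,y)=(a,b)\ \mathsf{in}\ c=c[a,b],\qquad\mathsf{let}\,\square x=\square a\ \mathsf{in}\ c=c[a].$$

Their premises are those on $t,a,b,c,C$ in the table. Their types and vectors are those of the left-hand sides, except that the last has second vector $\gamma+sq\sigma$.

The three η-rules are $t=\lambda x.t\,x$ at function types, and $t=\mathsf{let}\ \pi=t\ \mathsf{in}\ \pi$ at tensor and modal types. Each has the typing of $t$ as its premise. Throughout, we keep an arbitrary subset $H$ of the η-rules. GrTT itself keeps all three.

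*Subtyping.* The relation $A\le B\,[\tau]$ is transitive and contains $A=B:U_l\,[\tau;0]$. It also has these rules:

- $U_i\le U_j\,[0]$ for $i\le j$, in well-formed contexts.
- $\square_sA\le\square_sA'\,[\tau]$ if $A\le A'\,[\tau]$.
- $\Sigma\le\Sigma_r(x{:}A).B'\,[\alpha+\beta]$ if $x:^\alpha A\vdash B\le B'\,[\beta,r]$.
- $\Pi\le\Pi_{s,r}(x{:}A').B'\,[\alpha+\beta]$ if (B), $A'\le A\,[\alpha]$ and $x:^\alpha A'\vdash B\le B'\,[\beta,r]$.

### 2.3 Operational Semantics

We orient the β- and η-equations as contractions of raw terms, allowed in every position. This includes the call-by-name reduction of [16]. The set $\mathsf{SN}$ consists of the terms with no infinite βη-reduction. *Normal* means β-normal, and *convertible* means βη-convertible. Judgmentally equal terms are convertible.

A left-linear higher-order pattern rewrite system whose critical pairs are trivial is confluent [17]. Our only overlaps are $(\lambda x.f\,x)\,a$, $\lambda x.(\lambda y.t)\,x$, and $\mathsf{let}\ \pi=p\ \mathsf{in}\ \pi$ with $p$ an instance of $\pi$. All are trivial, so both β and βη are confluent.

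Evaluation contexts are $E::=[\,]\mid E\,t\mid\mathsf{let}\ \pi=E\ \mathsf{in}\ t$. A term $E[x]$ is *neutral*, with *head* $x$. A *spine* is a neutral term $x\,a_1\cdots a_k$. A weak head step contracts a β-redex in the hole of some $E$. We write $t\Downarrow w$ if such steps lead from $t$ to a term $w$ that is neutral or a constructor form.

## 3 Case Studies

The examples use the declarations $X:U_0$, $o:X$, $b:\square_0X$ and $b':\Sigma_0(\_{:}X).X$. They work over any semiring.

### 3.1 Hiding a Type

Put

$$\mathsf{sink}(t)=(\mathsf{let}\,\square y=b\ \mathsf{in}\ \lambda\_.o)\;t .$$

If $t$ has any type $A$, the constant motive $A\to X$ gives $\mathsf{sink}(t):X\,[e_b+e_o;e_X]$. If $t=t'$ at any type, then $\mathsf{sink}(t)=\mathsf{sink}(t'):X$.

### 3.2 Two Terms with Two Types

Let $(c,B)$ be $(b,\square_0X)$ or $(b',\Sigma_0(\_{:}X).X)$, with the matching pattern $\pi$. Put

$$u=\mathsf{let}\ \pi=c\ \mathsf{in}\ c,\qquad u'=\mathsf{let}\ \pi=u\ \mathsf{in}\ \pi,\qquad N=\mathsf{let}\ \pi=u\ \mathsf{in}\ B .$$

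The η-rule for $\pi$ gives $u=u':B$. Both terms also have the neutral type $N$. For $u'$, use the motive $\mathsf{let}\ \pi=z\ \mathsf{in}\ B$. For $u$, use the motive $\mathsf{let}\ \pi=(\mathsf{let}\ \pi=z\ \mathsf{in}\ z)\ \mathsf{in}\ B$. Each computes to $B$ when $z$ is the pattern. Lemma 9 will show that $u=u':N$ is not derivable.

### 3.3 Hiding a Proof

Given $D:U_0$, add $J:D\to U_0$ and $k:(\Pi_{0,1}(Y{:}U_0).Y)\to X$. For $N,B:U_0$, define the *selector*

$$h(N,B,v)=\lambda g.\big(\,k\,(\lambda Y.\,g\,Y\,(\lambda\_.Y)),\ \ g\,(N\to X)\,(\lambda y.\,B\to J\,y)\,v\,\big).$$

Give $g$ the type $\Pi_{0,r}(Y{:}U_0).\Pi_{0,r'}(Z{:}D\to U_0).T$, with $r,r'$ as the formation rule dictates. Two choices of $T$ make the first component well typed.

- If $T$ is $Y$, the selector is well typed whenever $v:N$.
- If $T$ is $Z\,d$ for some $d:D$, it is well typed whenever $v:B$. At this type, $v=v':B$ implies $h(N,B,v)=h(N,B,v')$.

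The second choice needs an inhabitant of $D$, although none appears in the term.

## 4 Metatheory

We prove the structural properties and type preservation afresh. Their proofs in [16] use a strengthening lemma that fails (Corollary 1), and they assume that two derivations split a sum $\alpha+\beta$ in the same way.

### 4.1 Substitution and Structural Rules

We first work in a calculus $\mathsf L$ that keeps only subject grades. Delete all superscripts and second vectors from the rules. Then make these additions:

- premise (B) in the congruence for $\lambda_i$;
- premise (A) in tensor subtyping;
- premises $A:U_l\,[\tau]$ and $B:U_l\,[\tau]$ in the rule that turns equality into subtyping;
- the side condition $sq=qs$ in $\square_e$, its congruence and its β-rule.

We write $\Theta\supseteq\Gamma$ if $\Theta$ is well formed and contains every declaration of $\Gamma$. A *type* is a term of some $U_l$.

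**Lemma 1 (Structural properties).** *The following hold in $\mathsf L$.*

1. *A derivation in $\Gamma,x:A,\Gamma'$ contains a lower derivation that $A$ is a type in $\Gamma$.*
2. *Judgments in $\Gamma$ hold in every $\Theta\supseteq\Gamma$.*
3. *Let $\Theta$ be well formed, with $\Theta\vdash x\theta:A\theta\,[\mu_x]$ for each $x:A$ in $\Gamma$. Then $\Gamma\vdash\mathcal J\,[\sigma]$ implies $\Theta\vdash\mathcal J\theta\,[\sigma\cdot\mu]$, where $\sigma\cdot\mu=\sum_x\sigma(x)\mu_x$.*
4. *If $\theta'$ is another such substitution, pointwise equal to $\theta$ at the vectors $\mu_x$, then $\Gamma\vdash t:A\,[\sigma]$ implies $\Theta\vdash t\theta=t\theta':A\theta\,[\sigma\cdot\mu]$.*
5. *If $t:A\,[\sigma]$, then $A$ is a type. If $t=t':A\,[\sigma]$, both sides have type $A$ with vector $\sigma$. If $A\le B\,[\tau]$, both sides are types with vector $\tau$.*

The proof is in Appendix A.1. Part 3 includes *narrowing*: a declared type may be replaced by a subtype. We also use *generation*: every typing derivation ends in the rule for its subject followed by instances of Conv.

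### 4.2 Uniqueness of Grades

Normal forms hide types, so we cannot simply count occurrences in them. Instead we run a term on generic arguments, which unblock every match, and charge for the use of one variable.

We first need an untyped model. Let $\Omega$ be the powerset lattice of an infinite set at least as large as $\mathcal R$. Scott's inverse limit construction gives a pointed domain $K\cong[K\to\Omega]\times K$, as in [18]. Put $\mathbb D=[K\to\Omega]$. Currying gives $\mathbb D\cong[\mathbb D\to\mathbb D]$, and $\Omega\cong\Omega^2$ gives $\mathbb D\cong\mathbb D^2$. Since these are order isomorphisms, $\bot\,d=\bot$ and $\langle\bot,\bot\rangle=\bot$. Pairing with distinct non-$\bot$ tags gives injective, pairwise disjoint, non-$\bot$ codes $\mathsf u_l$, $\mathsf{box}_s(d)$, $\mathsf{pi}_{s,r}(d,e)$ and $\mathsf{sig}_r(d,e)$.

**Definition 1 (Programs and shapes).** *Programs* are closed terms extended with constants $\mathsf{gen}_d$ for $d\in\mathbb D$ and with terms $\mathsf{pay}_m\,t$ for $m\in\mathcal R$. The *shape* $t^\circ\in\mathbb D$ interprets functions and pairs by the two isomorphisms, and type formers by their codes. It interprets $\square$ and $\mathsf{pay}_m$ by the identity, and $\mathsf{gen}_d$ by $\bot$. A tensor match binds the two projections, and a modal match binds the value itself.

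Shapes commute with substitution and are invariant under conversion.

**Definition 2 (Evaluation and cost).** The functions $\mathrm{ev}$ and $\mathrm{cost}$ are the least partial functions satisfying the clauses below. We write $m+(n,v)$ for $(m+n,v)$.

Constructor forms $v$ evaluate to $(0,v)$. So do the constants $\mathsf{gen}_d$, except that

$$\mathrm{ev}(\mathsf{gen}_{\mathsf{sig}_r(d,e)})=(0,(\mathsf{gen}_d,\mathsf{gen}_{e\bot})),\qquad\mathrm{ev}(\mathsf{gen}_{\mathsf{box}_s(d)})=(0,\square\,\mathsf{gen}_d).$$

The remaining clauses are

$$\begin{array}{lll}
\mathrm{ev}(\mathsf{pay}_m\,t)&=m+\mathrm{ev}(t)\\
\mathrm{ev}(f\,a)&=m+\mathrm{ev}(t[a])&\text{if }\mathrm{ev}(f)=(m,\lambda x.t)\\
\mathrm{ev}(f\,a)&=m+s\,\mathrm{cost}_d(a)+\mathrm{ev}(\mathsf{gen}_{e\,a^\circ})&\text{if }\mathrm{ev}(f)=(m,\mathsf{gen}_{\mathsf{pi}_{s,r}(d,e)})\\
\mathrm{ev}(\mathsf{let}\,(x,y)=p\ \mathsf{in}\ c)&=\mathrm{ev}(c[\mathsf{pay}_m\,a,\,b])&\text{if }\mathrm{ev}(p)=(m,(a,b))\\
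\mathrm{ev}(\mathsf{let}\,\square x=p\ \mathsf{in}\ c)&=m+\mathrm{ev}(c[a])&\text{if }\mathrm{ev}(p)=(m,\square a).
\end{array}$$

At function codes, $\mathrm{cost}_{\mathsf{pi}_{s,r}(d,e)}(t)=\mathrm{cost}_{e\bot}(t\,\mathsf{gen}_d)$. At other codes, let $\mathrm{ev}(t)=(m,v)$. The cost is $m$ plus the following quantity:

- at $\bot$, zero;
- at $\mathsf{sig}_r(d,e)$ with $v=(a,b)$, the sum $\mathrm{cost}_d(a)+\mathrm{cost}_{e\,a^\circ}(b)$;
- at $\mathsf{box}_s(d)$ with $v=\square a$, the product $s\,\mathrm{cost}_d(a)$;
- at any $\mathsf u_l$, zero if $v$ is a universe or a constant, $\mathrm{cost}_{\mathsf u}(A)$ if $v=\square_sA$, and $\mathrm{cost}_{\mathsf u}(A)+\mathrm{cost}_{\mathsf u}(B[\mathsf{gen}_{A^\circ}])$ if $v$ is a $\Pi$ or $\Sigma$ with components $A,B$.

The last clause does not depend on $l$. By induction on evaluation, $\mathrm{ev}(t)=(m,v)$ implies $t^\circ=v^\circ$.

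**Definition 3 (Realizers).** By recursion on $l$, we inductively generate sets $\mathcal U_l\subseteq\mathbb D$, together with sets of programs $\mathcal P_m(d)$ for $d\in\mathcal U_l$ and $m\in\mathcal R$.

- $\bot\in\mathcal U_l$. We have $t\in\mathcal P_m(\bot)$ iff $\mathrm{ev}(t)=(m,v)$ for some $v$.
- $\mathsf u_j\in\mathcal U_l$ for $j<l$. We have $t\in\mathcal P_m(\mathsf u_j)$ iff $t^\circ\in\mathcal U_j$ and $\mathrm{cost}_{\mathsf u}(t)=m$.
- $\mathsf{box}_s(d)\in\mathcal U_l$ if $d\in\mathcal U_l$. Its realizers at $m$ are the $t$ with $\mathrm{ev}(t)=(k,\square a)$, $a\in\mathcal P_n(d)$ and $m=k+sn$, for some $n$.
- $\mathsf{pi}_{s,r}(d,e)$ and $\mathsf{sig}_r(d,e)$ are in $\mathcal U_l$ if $d\in\mathcal U_l$ and $e\,a^\circ\in\mathcal U_l$ for every realizer $a$ of $d$.
  - The realizers of the first at $m$ are the $f$ with $f\,a\in\mathcal P_{m+sn}(e\,a^\circ)$ whenever $a\in\mathcal P_n(d)$.
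  - Those of the second are the $t$ with $\mathrm{ev}(t)=(k,(a,b))$, $a\in\mathcal P_n(d)$, $b\in\mathcal P_{n'}(e\,a^\circ)$ and $m=k+n+n'$, for some $n,n'$.

Formally, one generates the graph of $d\mapsto\mathcal P(d)$, following Allen [3]. Codes decompose uniquely, so $\mathcal P(d)$ depends only on $d$. The sets $\mathcal U_l$ increase with $l$, and we write $\mathcal U$ for their union.

**Lemma 2 (Costs of realizers).** *Let $d\in\mathcal U$.*

1. *If $\mathrm{ev}(t)=k+\mathrm{ev}(t')$ as partial values and $t'\in\mathcal P_m(d)$, then $t\in\mathcal P_{k+m}(d)$.*
2. $\mathsf{gen}_d\in\mathcal P_0(d)$.
3. *If $t\in\mathcal P_m(d)$, then $\mathrm{cost}_d(t)=m$.*

*Proof.* We use simultaneous induction on $d$. Consider $d=\mathsf{pi}_{s,r}(d_1,e)$.

For part 1, we have $\mathrm{ev}(t\,a)=k+\mathrm{ev}(t'\,a)$, and the induction hypothesis applies. For part 2, let $a\in\mathcal P_n(d_1)$. Part 3 at $d_1$ gives $\mathrm{ev}(\mathsf{gen}_d\,a)=sn+\mathrm{ev}(\mathsf{gen}_{e\,a^\circ})$, and parts 1 and 2 at $e\,a^\circ$ finish the case. For part 3, part 2 at $d_1$ gives $t\,\mathsf{gen}_{d_1}\in\mathcal P_m(e\bot)$, and we use part 3 there.

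At the other codes, the claims follow from the definitions and the induction hypothesis. Universes also use invariance of shapes under evaluation. ∎

A substitution $\theta$ of programs *realizes $\Gamma$ at $(m_x)$* if $(A\theta)^\circ\in\mathcal U$ and $x\theta\in\mathcal P_{m_x}((A\theta)^\circ)$ for each $x:A$ in $\Gamma$.

**Lemma 3 (Soundness of grading).** *Let $\theta$ realize $\Gamma$ at $(m_x)$. If $\Gamma\vdash t:A\,[\sigma]$ in $\mathsf L$, then $(A\theta)^\circ\in\mathcal U$ and $t\theta\in\mathcal P_{\sigma\cdot m}((A\theta)^\circ)$.*

The proof is in Appendix A.2.

**Theorem 1 (Uniqueness of grades).** *In $\mathsf L$, the vector of $\Gamma\vdash t:A\,[\sigma]$ is determined by $\Gamma$, $t$ and $A$. In particular, each type $A$ has a unique vector $\mathrm{use}(A)$.*

*A GrTT judgment is derivable iff its image in $\mathsf L$ is derivable and every superscript and second vector is $\mathrm{use}$ of the corresponding type. Hence $\Gamma$, $t$ and $A$ determine all of $\Delta$, $\sigma$ and $\tau$.*

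*Proof.* Fix $y$ in $\Gamma$. Let $m_y=1$, and let $m_x=0$ for $x\ne y$. Going along $\Gamma$, define $x\theta=\mathsf{pay}_{m_x}\mathsf{gen}_{(B\theta)^\circ}$ for each $x:B$. By Lemmas 1(1), 2 and 3, this realizes $\Gamma$. Therefore

$$\sigma(y)=\mathrm{cost}_{(A\theta)^\circ}(t\theta),$$

and the right-hand side does not depend on the derivation. For a type, first raise the two levels to their maximum.

Now let $\alpha=\mathrm{use}(A)$, $(\beta,r)=\mathrm{use}(B)$ and $(\gamma,q)=\mathrm{use}(C)$. Write $\sigma_a$ for the vector of $a$. The formation rules and Lemma 1(2,3) give

$$\mathrm{use}(U_l)=0,\qquad\mathrm{use}(\Pi)=\mathrm{use}(\Sigma)=\alpha+\beta,\qquad\mathrm{use}(\square_sA)=\alpha,$$

$$\mathrm{use}(B[a])=\beta+r\sigma_a,\qquad\mathrm{use}(C[p])=\gamma+q\sigma_p,$$

$$\mathrm{use}(C[(x,y)])=(\gamma,q,q),\qquad\mathrm{use}(C[\square x])=(\gamma,qs).$$

These are exactly the annotations in Section 2.2, except that the modal rules have $sq$ in place of $qs$. Both directions now follow by rule induction.

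From GrTT to $\mathsf L$, the induction hypothesis for the body $c$ forces $sq=qs$. The added premises follow from the induction hypotheses and Lemma 1(1,5). From $\mathsf L$ to GrTT, the side condition reconciles the two products. The grade $r$ on a tensor type is the last entry of $\mathrm{use}(B)$ by generation. ∎

From now on we work in $\mathsf L$ and omit vectors. Two equations with a common side and type have the same vector, so transitivity needs no check, and likewise for subtyping. The other grade conditions concern bound variables. By Lemma 1(3,4), substitution for free variables preserves them.

### 4.3 Strong Normalization

We use a Kripke logical relation in the style of Abel, Öhman and Vezzosi [2], with membership of $\mathsf{SN}$ built in. It also records information about neutral terms that Section 5 will need.

**Definition 4 (Neutral equality).** The relation $\Gamma\vdash n\sim n':A$ is the least symmetric, transitive relation that is closed under Conv and has these rules:

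- $x\sim x:A$ under the premises of Var.
- The application congruence, with $\sim$ between the functions and in the conclusion.
- The two match congruences for neutral scrutinees, with ordinary equations as premises and $\sim$ in the conclusion.

It implies equality and is stable under weakening.

Write $\Gamma\vdash t\Downarrow w:A$ if $t\in\mathsf{SN}$, $t\Downarrow w$ and $\Gamma\vdash t=w:A$. For types, an omitted $A$ means some universe.

**Definition 5 (Logical relation).** We have $\Gamma\Vdash_lA\approx A'$ if $\Gamma\vdash A\Downarrow W$, $\Gamma\vdash A'\Downarrow W'$, $\Gamma\vdash W=W'$, and the middle column below holds. In that case, $\Gamma\Vdash t\approx t':A$ if $\Gamma\vdash t\Downarrow w:A$, $\Gamma\vdash t'\Downarrow w':A$, $\Gamma\vdash w=w':A$, and the last column holds. The context $\Theta$ ranges over all $\Theta\supseteq\Gamma$.

| $W,W'$ | Types | Terms |
|---|---|---|
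| both neutral | $W\sim W'$ at a universe | $w\sim w':A$ |
| both $U_j$ | $j<l$ | $\Gamma\Vdash_jt\approx t'$ |
| $\square_sA_1,\ \square_sA_1'$ | $\Gamma\Vdash_lA_1\approx A_1'$ | $w,w'$ are neutral, or are $\square a,\square a'$ with $a\approx a':A_1$ |
| $\Sigma_r(x{:}A_1).B,\ \Sigma_r(x{:}A_1').B'$ | $\Theta\Vdash_lA_1\approx A_1'$, and $\Theta\Vdash_lB[a]\approx B'[a']$ whenever $\Theta\Vdash a\approx a':A_1$ | $w,w'$ are neutral, or are $(a,b),(a',b')$ with $a\approx a':A_1$ and $b\approx b':B[a]$ |
| $\Pi_{s,r}(x{:}A_1).B,\ \Pi_{s,r}(x{:}A_1').B'$ | as for $\Sigma$ | $\Theta\Vdash t\,a\approx t'a':B[a]$ whenever $\Theta\Vdash a\approx a':A_1$ |

As before, for each $l$ we inductively generate the related types together with their term relations. Related terms are judgmentally equal and lie in $\mathsf{SN}$. Call a weak head step *safe* if the arguments that it substitutes lie in $\mathsf{SN}$.

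**Lemma 4 (Properties of the relation).**

1. *The term relation depends only on $\Gamma$ and $A$. Both relations persist when $l$ or $\Gamma$ grows.*
2. *Both relations are symmetric and transitive. Related types have the same term relation.*
3. *If $A\approx A$, $n\sim n':A$ and $n,n'\in\mathsf{SN}$, then $n\approx n':A$.*
4. *If $t$ reaches $u$ by safe steps, $t=u:A$ and $u\approx t':A$, then $t\approx t':A$.*

Write $\Theta\Vdash\theta\approx\theta':\Gamma$ if $\Theta$ is well formed and, for each $x:A$ in $\Gamma$, we have $A\theta\approx A\theta'$ and $x\theta\approx x\theta':A\theta$ in $\Theta$.

**Lemma 5 (Fundamental lemma).** *Let $\Theta\Vdash\theta\approx\theta':\Gamma$. If $\Gamma\vdash t=t':A$, then $A\theta\approx A\theta'$ and $t\theta\approx t'\theta':A\theta$ in $\Theta$.*

The proofs are in Appendices A.3 and A.4.

**Theorem 2 (Strong normalization).** *Over every semiring, every well-typed term of GrTT is strongly normalizing for βη-reduction.*

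*Proof.* By induction on the length of $\Gamma$, Lemmas 5 and 4(1,3) relate the identity substitution to itself. If $\Gamma\vdash t:A$, Theorem 1 and Lemma 5 then give $t\approx t:A$. Hence $t\in\mathsf{SN}$. ∎

### 4.4 Type Preservation

By Lemma 5, every type equals its weak head normal form, which is neutral or a type former.

**Lemma 6 (Subtyping inversion).** *Let $A\le A'$, $A\Downarrow W$ and $A'\Downarrow W'$. Then one of the following holds:*

- *$W$ and $W'$ are neutral and $W\sim W'$.*
- *They are $U_i$ and $U_j$ with $i\le j$.*
- *They have the same former and grades, and their components are related as in its subtyping rule, with tensor domains judgmentally equal.*

*If $A=A'$, the levels or components are equal.*

*Proof.* For an equation, apply Lemma 5 to the identity substitution, and instantiate codomains with a fresh variable using Lemma 4(3). For subtyping, use induction on the derivation. Transitivity composes the conclusions, after narrowing. ∎

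**Lemma 7 (Type preservation).** *If $\Gamma\vdash t:A$ and $t$ β-reduces to $t'$, then $\Gamma\vdash t=t':A$. In GrTT, $t'$ has the same type and grade vectors as $t$.*

*Proof.* Consider one step, and use induction on the typing. Inner steps follow by congruence, and Conv follows by its counterpart for equations.

At a redex $(\lambda x.c)\,a$ with $\lambda x.c:\Pi_{s,r}(x{:}A).B$, generation types $c$ at some $B'$ under $x:A'$, where $\Pi_{s',r'}(x{:}A').B'\le\Pi_{s,r}(x{:}A).B$. Lemma 6, narrowing and Conv give $x:A\vdash c:B$, so the β-rule applies. In the same way, $(a,b):\Sigma_r(x{:}A).B$ gives $a:A$ and $b:B[a]$, and $\square a:\square_sA$ gives $a:A$. These are the missing premises of the other β-rules.

The claim about vectors follows from Lemma 1(5) and Theorem 1. ∎

## 5 Deciding Equality

### 5.1 Normal Terms

A variable *synthesizes* its declared type. If a spine $n$ synthesizes $T$ and $T\Downarrow\Pi(x{:}A).B$, then $n\,a$ synthesizes $B[a]$, and $A$ is the *domain* of $a$. A type is *basic* if its weak head normal form is neutral or a universe. By Lemma 6, subtypes and supertypes of basic types are basic.

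**Lemma 8 (Spines).** *A typed spine has its synthesized type, which is a subtype of all its types, and each argument has its domain as a type. If $x\,a_1\cdots a_k\sim n'$, then $n'$ is $x\,a_1'\cdots a_k'$, with $a_i=a_i'$ at the domain of $a_i$.*

*Proof.* The first claim follows by induction on $k$, using generation, Lemma 6 and substitution.

For the second, use induction on $\sim$, allowing either side to be the given spine. Equal arguments give equal domains and synthesized types, by Lemmas 6 and 1(4). The conclusion is therefore symmetric and transitive. In the application rule, the arguments are equal at a subtype of the domain, by the first claim. ∎

We use two consequences. First, a subtype or supertype of a variable $Y$ has weak head normal form $Y$. Second, a typed neutral term that is not a spine contains a spine with the same head that synthesizes a tensor or modal type.

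**Lemma 9 (Equal normal terms).** *Let $t=t':A$, with $t$ and $t'$ normal.*

1. *If $t$ is a type former or a pair, then $t'$ has the same outer form and equal components.*
2. *If $t$ is $\lambda x.c$, then $A\Downarrow\Pi(x{:}A_1).A_2$ and $x:A_1\vdash c=c':A_2$ for some normal $c'$. Either $t'$ is $\lambda x.c'$, or $c'$ is $t'x$.*
3. *If $t$ is neutral and $A$ is basic, then $t\sim t'$. If $t$ is moreover a match, then $t'$ is a match of the same kind with a convertible scrutinee.*
4. *Let $\mathcal K$ be a set of normal terms containing every normal term that equals one of its members at any type in the present context. If $A$ is basic and $t$ is $n\,a$ with $a\in\mathcal K$, then $t'$ is $n'a'$ with $a'\in\mathcal K$.*

*Proof.* Generation and Lemma 6 determine the form of $A$ in parts 1 and 2. Part 1 and the first claim of part 3 are then clauses of Definition 5. For part 2, apply both sides to $x$ and use Lemma 7.

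The other claims follow by induction on $\sim$. For part 4, the invariant is that a term is an application whose last argument has its normal form in $\mathcal K$. Lemma 7 handles the application rule. ∎

### 5.2 Decidable Cases

**Theorem 3 (Equality by normalization).** *Let $t$ and $t'$ have type $A$ in $\Gamma$.*

1. *If $H$ is empty, then $t=t':A$ iff their normal forms coincide.*
2. *If $H$ contains function η and their normal forms contain no match, then $t=t':A$ iff they are convertible.*

*Both conditions are decidable when equality in $\mathcal R$ is.*

*Proof.* Part 1 follows from confluence, Theorem 2 and Lemma 7.

For part 2, assume that $t$ and $t'$ are normal and convertible. We use induction on their total size, giving $\lambda$ weight 3 and other nodes weight 1. If either is an abstraction, then $A$ is a function type. The normal forms of $t\,x$ and $t'x$ have smaller total size, so they are equal. Congruence and η give $t=t'$.

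Otherwise, confluence shows that the terms have the same outer form, or are spines with the same head and length. Their components are convertible. Compare these from left to right. Generation and Lemmas 6 and 8 give each pair a common type, after conversion along the equations already obtained. Conclude by induction and congruence. ∎

### 5.3 Undecidability

Fix a two-counter machine for which it is undecidable, given $n$, whether it halts from state $q_0$ with counters $(n,0)$ [15]. Let $\Gamma_0$ declare $X:U_0$, $o:X$, $S:X\to X$, and $Q_q:X\to X\to U_0$ for each state $q$.

Each transition has the form $(q,p_1,p_2)\mapsto(q',p_1',p_2')$, where $p_i,p_i'\in\{o,x_i,S\,x_i\}$. For each one, $\Gamma_0$ declares a constant of type

$$\Pi(x_1{:}X).\Pi(x_2{:}X).\ Q_{q'}\,p_1'\,p_2'\to Q_q\,p_1\,p_2 .$$

For the halting state $q$, it declares a constant of type $\Pi(x_1{:}X).\Pi(x_2{:}X).Q_q\,x_1\,x_2$. All first grades are $0$, and the second grades are those that formation dictates.

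Put $D=Q_{q_0}\,(S^no)\,o$. Let $\Gamma$ extend $\Gamma_0$ with $b,b',J,k$ from Section 3. If the machine halts, its run gives an inhabitant of $D$ over any semiring.

For converse implications we map $\mathcal R$ to the one-element semiring. This preserves derivations and makes every grade condition vacuous. Lemmas 10 and 11 are stated over that semiring. Call $D$ *weakly inhabited* in a context if some type convertible with $D$ is inhabited there.

**Lemma 10 (Halting).** *If $D$ is weakly inhabited in $\Gamma$, the machine halts.*

*Proof.* Substitute $\square o$, $(o,o)$, $\lambda\_.X$ and $\lambda\_.o$ for $b,b',J,k$, and normalize. This gives a normal weak inhabitant in $\Gamma_0$.

A normal term whose type is convertible with a neutral term is neutral, by confluence, generation and Lemma 6. In $\Gamma_0$ it is a spine, since no spine synthesizes a tensor or modal type. By Lemma 8, the normal terms of type $X$ are therefore the numerals.

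Now take a normal term whose type is convertible with $Q_q\,a_1\,a_2$, for numerals $a_1,a_2$. By Lemma 8 and confluence, either $q$ is the halting state, or the term applies a transition constant to two numerals and a smaller term for the next configuration. Induction gives a halting run. ∎

Call a normal term *rigid* if no other normal term equals it at any type. Lemmas 8 and 9 give three closure properties:

- A spine with rigid arguments and a basic synthesized type is rigid.
- A type former with rigid components is rigid.
- $\lambda x.c$ is rigid if $c$ is not an application to $x$ and is rigid under every possible declaration of $x$.

The next lemma shows that the two choices in Section 3.3 are essentially the only ones.

**Lemma 11 (Selectors).** *Let $\Theta\supseteq\Gamma$, and let $B$ be $\square X$, $\Sigma(\_{:}X).X$ or $D\to X$. Let $N$ and $v$ be normal, possibly containing $g$, with $N$ convertible with some $N_0$ such that $\Theta\vdash N_0:U_0$. If $\Theta\vdash h(N,B,v):A$, then $A\Downarrow\Pi(g{:}G).A'$ and one of the following holds.*

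*(i) $\Theta,g:G\vdash v:N$. Every normal term equal to the selector at $A$ is $h(N',B,v')$, where $N=N'$ and $v=v':N$ in $\Theta,g:G$.*

*(ii) $\Theta,g:G\vdash v:B$, and $D$ is weakly inhabited in $\Theta$.*

*Proof.* The form of $A$ comes from Lemma 9(2). The first component of the selector gives $g\,Y\,(\lambda\_.Y):Y$ in $\Theta,g:G,Y:U_0$. Lemmas 6 and 8 give, in turn,

$$G\Downarrow\Pi(Y{:}A_0).G_1,\qquad A_0\Downarrow U_i,\qquad G_1\Downarrow\Pi(Z{:}A_1).T,$$

$$A_1\Downarrow\Pi(y{:}D').A_2,\qquad A_2\Downarrow U_j,\qquad T[\lambda\_.Y/Z]\Downarrow Y .$$

These are facts about raw terms. Since $G$ is a type in $\Theta$, it follows that $T$ is a type in $\Theta,Y:A_0,Z:A_1$. This context does not contain $g$.

Let $T\Downarrow T_0$. If $T_0$ is not a neutral term with head $Z$, then $T_0[\lambda\_.Y/Z]$ is already a weak head normal form, so $T_0$ is $Y$. Otherwise Lemma 8 shows that $T_0$ is $Z\,d$ with $d:D'$. Write $P$ for $N\to X$ and $F$ for $\lambda y.B\to J\,y$.

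Suppose $T_0$ is $Z\,d$. Then $g\,P\,F$ synthesizes a function type with domain $B$, so $v:B$. As $F$ has type $A_1[P/Y]$ and contains $J\,y$, the type $D'[P/Y]$ is a subtype of $D$. By Lemma 6, it is convertible with $D$. Substituting $N_0\to X$ for $Y$ and $\lambda\_.X$ for $Z$ in $d:D'$ gives a weak inhabitant of $D$ in $\Theta$. This is (ii).

Suppose $T_0$ is $Y$. Then $v$ has domain $N$, and $g\,P\,F\,v$ synthesizes $X$. The bound variable $Y$ ranges over a universe, and the bound variable $y$ has a neutral type. The closure properties therefore make $X$, $B$, $F$ and the whole first component rigid. Applying Lemma 9 to the abstraction and the pair, and then Lemmas 9(3), 8 and 9(1) to the second component, gives (i). ∎

**Theorem 4 (Undecidability).** *Let $\mathcal R$ be any semiring, and let $H$ be any nonempty set of η-rules. From $n$ one can compute convertible normal terms $t,t'$, with derivations of $\Gamma\vdash t:X$ and $\Gamma\vdash t':X$ at identical grade vectors, such that $\Gamma\vdash t=t':X$ iff the machine halts on $n$. In particular, equality of well-typed terms in GrTT is undecidable.*

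*Proof.* **Case 1: $H$ contains tensor η or modal η.** Take the corresponding $c,B,N,u,u'$ from Section 3.2, and put

$$t=\mathsf{sink}(h(N,B,u)),\qquad t'=\mathsf{sink}(h(N,B,u')).$$

Both are well typed by the first choice in Section 3.3. If the machine halts, the second choice and $u=u':B$ give $t=t'$.

Suppose it does not halt, and pass to the one-element semiring. Let $\mathcal K$ consist of the normal terms $h(N',B,v)$ such that $N'$ is neutral and convertible with $N$, and $v$ is a neutral match whose scrutinee is convertible with $c$.

Lemma 10 excludes alternative (ii) of Lemma 11 in $\Gamma$. Alternative (i) and Lemma 9(3) show that $\mathcal K$ is closed under equality. It contains $h(N,B,u)$. It does not contain $h(N,B,u')$, because $u$ and $c$ are distinct βη-normal forms. By Lemma 9(4), $t=t':X$ is not derivable.

**Case 2: $H$ contains function η.** Put $h_0=h(X,\,D\to X,\,w\,o)$ and

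$$f=\lambda w.\,w\;\mathsf{sink}(h_0),\qquad f'=\lambda w.\lambda x.\,w\;\mathsf{sink}(h_0)\;x,$$

$$t=\mathsf{sink}(f),\qquad t'=\mathsf{sink}(f').$$

To type $f$, take $w:X\to X$ and the first choice in Section 3.3. To type $f'$, take $w:X\to D\to X$ and the second choice, using the bound variable $x$ as the inhabitant of $D$. If the machine halts, $D$ has an inhabitant in $\Gamma$. The latter type of $w$ then works for $f$ too, and η gives $f=f'$.

Suppose the machine does not halt, and pass to the one-element semiring. Let $\mathcal K$ consist of the terms $\lambda w.\,w\,(m\,h_0)$ with $m$ normal and neutral. It contains $f$ but not $f'$. By Lemma 9(4), it suffices to show that $\mathcal K$ is closed under equality.

Let a member of $\mathcal K$ equal a normal term $f_1$ at a function type with domain $W$. Put $\Theta=\Gamma,w:W$. Since $h_0$ contains $w\,o$, we have $W\Downarrow\Pi(x{:}A_1).A_2$ with $A_1\Downarrow X$. Let $A_2\Downarrow V$. By Lemma 8, a variable of neutral type cannot be the head of a neutral type. Hence $A_2[a]\Downarrow V[a]$ for every $a$.

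Suppose some typing of $h_0$ in $\Theta$ satisfies (ii). Then $V[o]\le D\to X$. Thus $V$ is a function type, and by the same observation its codomain has weak head normal form $X$. It follows that $\Gamma\vdash\lambda\_.\lambda\_.o:W$. Substituting this for $w$ makes $D$ weakly inhabited in $\Gamma$, contradicting Lemma 10.

So every typing of $h_0$ in $\Theta$ satisfies (i). Then $V$ is $X$, so $w\,o$ is rigid, and hence $h_0$ is rigid in $\Theta$.

The body $w\,(m\,h_0)$ has a basic type. By Lemmas 9(3) and 8, any normal term equal to it is $w\,a$, where $a=m\,h_0:A_1$. Lemma 9(4), applied to the set $\{h_0\}$, shows that $a$ is $m'h_0$. As $a$ is not $w$, Lemma 9(2) shows that $f_1$ is $\lambda w.\,w\,(m'h_0)$, which lies in $\mathcal K$. ∎

**Corollary 1 (Failure of strengthening).** *Over every semiring, removing a declaration whose variable occurs nowhere in a judgment can destroy typability. So can function η-reduction.*

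*Proof.* Take a non-halting input, and let $\Theta=\Gamma,\,w:X\to D\to X$. The term $\mathsf{sink}(h_0)$ has type $X$ in $\Theta,x:D$. It is not typable in $\Theta$, since (i) would give $w\,o:X$ and (ii) was excluded above. Hence $\lambda x.\,w\;\mathsf{sink}(h_0)\;x$ is typable in $\Theta$, while its η-reduct is not. ∎

This refutes Lemma 3.1 of the supplement to [16]. The context $\Theta,\,x:D,\,y:Q_{q_0}\,\mathsf{sink}(h_0)\,o$ also refutes the exchange lemma as stated there. By Lemma 1(2), exchange does hold when the exchanged context is well formed.

## 6 Discussion

*Normalization and Conversion.* The closest graded results are [1,9], which use weak head reduction and a separate usage judgment on annotated terms. Jiang and Hu [12] treat an ungraded, annotated theory with contravariant universe subtyping. Liu and Weirich [14] decide conversion with unannotated abstractions and surjective pairs. None of these results covers the unannotated matches of GrTT, and Theorem 4 shows that their decidability conclusions cannot extend to it. Our logical relation follows [2]. Definition 4 weakens the neutral comparison studied by Lennon-Bertrand [13], so as to accommodate tensor and modal η.

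*Models of Grading.* The ingredients of Section 4.2 have precedents. Realizability with resources appears in [4,6]. The interplay between $\mathsf{gen}$ and $\mathrm{cost}$ is that between reflection and reification in normalization by evaluation [5]. Types are interpreted as elements of an untyped domain in [7,8]. We combine these ideas to recover grades from terms that do not record them.

*Undecidability.* Dowek [10] proved typability undecidable in the λΠ-calculus. We owe to that proof the idea of constraining the unknown type of a bound variable by applying it to several arguments. Theorem 4 concerns a different problem: both typing derivations are supplied, and the terms are known to be convertible. What cannot be decided is whether a conversion between them can be carried out with types.

*Further Work.* Our counterexamples depend on matches without motives. Recording motives in the syntax, as in [1], is the natural repair. We have not proved decidability for that variant with all three η-rules.

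*Conclusions.* GrTT is strongly normalizing at every universe level and over every semiring, and its grades are unambiguous. With any η-rule present, no terminating algorithm is both sound and complete for its equality.

## A Appendix

### A.1 Proof of Lemma 1

All inductions are on derivation height. Part 1 follows by inspecting the rules.

For parts 2 and 3, reapply the last rule. To pass under $x:A$, first apply the induction hypothesis to the derivation given by part 1, so that the extended target context is well formed. Then extend $\theta$ by $x$, with $\mu_x=e_x$. The map $\sigma\mapsto\sigma\cdot\mu$ commutes with sums and left multiples, and fixes the grades of bound variables. Thus the arithmetic and side conditions of each rule are preserved.

For part 4, replace each typing rule by its congruence, using part 3 for premises that do not concern subterms. Under $x:A$, part 1 and the induction hypothesis give $A\theta=A\theta'$. Hence $x$ extends both substitutions.

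For part 5, first treat typing and subtyping together. The required types are formed from the premises by parts 1–3 and the formation rules.

Then treat equality. In a congruence, type each side by the corresponding typing rule. On the right, adjust dependent types using part 4 and Conv, and adjust domains by narrowing. In a β-rule, type the redex by introduction and elimination, and the contractum by part 3.

In an η-rule, generation supplies the components of the type. For functions, $t\,x$ has vector $(\sigma,s)$. For matches, use a constant motive, so that $q=0$. The body $(x,y)$ has vector $(0,1,1)$, and the body $\square x$ has vector $(0,s)$. In each case the expansion has vector $\sigma$. ∎

### A.2 Proof of Lemma 3

We prove simultaneously a claim about $A\le B$: both instantiated shapes lie in $\mathcal U_l$, for an $l$ depending only on the derivation, and each $\mathcal P_n$ of the first is contained in that of the second. We use induction on height and leave $\theta$ implicit.

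*Formation.* For $\Pi$ and $\Sigma$, the induction hypothesis gives $A^\circ\in\mathcal U_i$, with cost $\alpha\cdot m$. For each $a\in\mathcal P_n(A^\circ)$, it gives $B[a]^\circ\in\mathcal U_j$, with cost $\beta\cdot m+rn$. So the code lies in $\mathcal U_{\max(i,j)}$. Taking $a=\mathsf{gen}_{A^\circ}$ and $n=0$ gives total cost $(\alpha+\beta)\cdot m$. The rules Type, $\square$ and Var are immediate.

*Introduction and application.* For $\lambda_i$ and $\otimes_i$, the type lies in $\mathcal U$ by the same argument, using (B) and Lemma 1(1). If $a\in\mathcal P_n(A^\circ)$, then $t[a]$ realizes its type at $\sigma\cdot m+sn$. By Lemma 2(1), so does $(\lambda x.t)\,a$. The rules $\lambda_e$, $\otimes_i$ and $\square_i$ follow directly from Definition 3.

*Tensor elimination.* We have $\mathrm{ev}(p)=(k,(a,b))$, where $a$ and $b$ are realizers at $n$ and $n'$, and $k+n+n'=\sigma\cdot m$. The program $\mathsf{pay}_k\,a$ has the shape of $a$ and is a realizer at $k+n$. Hence $c[\mathsf{pay}_k\,a,b]$ is a realizer at

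$$\rho\cdot m+s(k+n)+sn'=(\rho+s\sigma)\cdot m .$$

Its type has shape $C[p]^\circ$, since $p^\circ=(a,b)^\circ$. Apply Lemma 2(1).

*Modal elimination.* We have $\mathrm{ev}(p)=(k,\square a)$, where $a$ is a realizer at $n$ and $k+sn=\sigma\cdot m$. Then $c[a]$ realizes $C[\square a]^\circ=C[p]^\circ$ at $\rho\cdot m+sn$. Lemma 2(1) adds $k$, giving $(\sigma+\rho)\cdot m$.

*Subtyping.* For an equation, the added premises put both shapes in $\mathcal U_l$, and convertibility makes them identical. For universes, $\mathcal U_i\subseteq\mathcal U_j$ and the cost does not depend on the level. For type formers, membership follows as in formation, and inclusion follows from Definition 3 and the induction hypotheses. Transitivity and Conv are immediate. ∎

### A.3 Proof of Lemma 4

We need two facts about raw terms.

First, constructor forms and neutral terms whose immediate subterms lie in $\mathsf{SN}$ lie in $\mathsf{SN}$. Reducts of neutral terms are neutral, so the only possible root step is an η-step. This yields a subterm of a reduct of an immediate subterm.

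Second, if $E[R]$ makes a safe step to $E[R']\in\mathsf{SN}$, then $E[R]\in\mathsf{SN}$. Use induction on the sum of the maximal reduction lengths of $E[R']$ and of the arguments of $R$. There are three kinds of step from $E[R]$.

- A step in an argument decreases its length and replaces $E[R']$ by a reduct.
- A step in the body of $R$, or in $E$, is matched by a step of $E[R']$. This includes an η-step that removes a frame of $E$.
- Contracting $R$, or an η-redex overlapping it, gives $E[R']$ itself.

All four parts now use induction on $l$ and on the derivation of $A\approx A'$.

*Part 1.* Weak head reduction is deterministic. So any two derivations for $A$ use the same row of the table, and their component relations agree by induction. Each clause persists when $l$ or $\Gamma$ grows, by weakening, induction and the quantification over $\Theta$.

*Part 2.* We prove together that the term relation is symmetric and transitive, that $A'\approx A$ with the same term relation, and that $A'\approx A''$ implies $A\approx A''$. The syntactic conditions transfer along $A=A'$. The neutral row uses Definition 4, the universe row uses the outer induction, and the modal row uses the inner induction.

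For $\Pi$ and $\Sigma$, if $a\approx a'$ then all four ordered pairs from $\{a,a'\}$ are related. By induction, $B[a]$, $B[a']$, $B'[a]$ and $B'[a']$ have the same term relation. The first two claims follow componentwise. For the third, compose $B[a]\approx B'[a]$ with $B'[a]\approx B''[a']$.

*Part 3.* This is immediate except at function types. There, $a\approx a'$ gives $n\,a\sim n'a'$ with both sides in $\mathsf{SN}$, and the induction hypothesis applies.

*Part 4.* The term $t$ lies in $\mathsf{SN}$, has the same weak head normal form as $u$, and is equal to it. This suffices except at function types. There, $t\,a$ reaches $u\,a$ by safe steps and equals it, so the induction hypothesis applies. ∎

### A.4 Proof of Lemma 5

We use induction on height, treating $t:A$ as $t=t:A$. We prove simultaneously a claim about $A\le B$: for an $l$ depending only on the derivation, $A\theta\approx A\theta'$ and $B\theta\approx B\theta'$ at level $l$, and the term relation of $A\theta$ is contained in that of $B\theta$.

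Three observations apply throughout.

- The relation on substitutions is symmetric, transitive and monotone, by Lemma 4.
- Related substitutions are well typed and pointwise equal. So Lemma 1(3–5) supplies the substituted instances of every premise and conclusion, including $t\theta=t'\theta':A\theta$.
- By Lemma 4(3), related substitutions extend by a fresh variable at related types. The induction hypothesis then puts substituted bodies of binders in $\mathsf{SN}$.

Var, Type, reflexivity, symmetry, transitivity and Conv follow at once.

*Formation.* For $\Pi$ and $\Sigma$, the first premise relates the domains in every extension of $\Theta$. Extending $\theta,\theta'$ by related arguments, the second premise relates the codomains. Both hold at level $\max(i,j)$. The modal case uses its single premise. With Lemma 1(1), the same argument relates the types in the introduction rules.

*Abstraction.* Let $a\approx a':A\theta$ in an extension of $\Theta$. The induction hypothesis gives $t[\theta,a]\approx t'[\theta',a']$. The two applications reach these terms by safe steps, and equal them by the β-rule and Conv. Apply Lemma 4(4) on both sides.

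*Application, pairs and boxes.* These follow from Definition 5 and the induction hypotheses.

*Matches.* The induction hypothesis gives $p\theta\approx p'\theta'$, with weak head normal forms $w,w'$. The terms $p\theta$, $p\theta'$, $p'\theta'$, $w$ and $w'$ are all related. Hence the corresponding instances of the motive are related. The two matches reach matches on $w$ and $w'$ by safe steps, and equal them by congruence. By Lemma 4(4), it suffices to relate those matches.

If $w,w'$ are pairs or boxes, extend the substitutions by their components. The induction hypothesis relates the bodies, and the β-rule and Lemma 4(4) finish the case. If $w,w'$ are neutral, the matches lie in $\mathsf{SN}$ and satisfy $\sim$. Apply Lemma 4(3).

*β-rules.* The induction hypotheses relate the arguments, and then the two instances of the contractum. The redex reaches the first instance by a safe step and equals it. Apply Lemma 4(4).

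*η-rules.* The premise gives $t\theta\approx t\theta'$. For functions, $t\theta'\,x\in\mathsf{SN}$ for fresh $x$, so the expansion lies in $\mathsf{SN}$. Its application to a related argument $a'$ makes a safe step to $t\theta'\,a'$, and Lemma 4(4) applies.

For tensors and modalities, let $t\theta'\Downarrow w'$. If $w'$ is a pair or box, the expansion reaches $w'$ by safe steps. Otherwise it reaches the neutral term $\mathsf{let}\ \pi=w'\ \mathsf{in}\ \pi$, which lies in $\mathsf{SN}$. In both cases the result equals $t\theta'$ and is related to $t\theta$, since at these types the relation asks only for ordinary equality between neutral terms. Apply Lemma 4(4).

*Subtyping.* An equation gives related types, which have the same term relation. Universes use Lemma 4(1), and transitivity composes inclusions. For type formers, the instances are related as in formation, using (B) for the left function type and (A) for tensors. The syntactic conditions on terms transfer by Conv. The last column transfers by the induction hypotheses, contravariantly for function arguments. ∎

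## References

1. A. Abel, N. A. Danielsson, O. Eriksson. A graded modal dependent type theory with a universe and erasure, formalized. ICFP 2023. Extended version: arXiv:2603.29716.
2. A. Abel, J. Öhman, A. Vezzosi. Decidability of conversion for type theory in type theory. POPL 2018.
3. S. Allen. A non-type-theoretic definition of Martin-Löf's types. LICS 1987.
4. R. Atkey. Syntax and semantics of quantitative type theory. LICS 2018.
5. U. Berger, H. Schwichtenberg. An inverse of the evaluation functional for typed λ-calculus. LICS 1991.
6. A. Brunel, M. Gaboardi, D. Mazza, S. Zdancewic. A core quantitative coeffect calculus. ESOP 2014.
7. M. Carneiro, T. Coquand, A. Frabetti Mathieu, M. Lennon-Bertrand, P.-A. Melliès, S. Weirich. Definitional inversion, without normalisation. arXiv:2607.13662.
8. T. Coquand, S. Huber. An adequacy theorem for dependent type theory. Theory of Computing Systems 63(4), 2019.
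9. N. A. Danielsson, N. Favier, O. Kubánek. Normalisation for first-class universe levels. POPL 2026.
10. G. Dowek. The undecidability of typability in the lambda-Pi-calculus. TLCA 1993.
11. H. Geuvers. A short and flexible proof of strong normalization for the calculus of constructions. TYPES 1994.
12. S. Jiang, J. Z. S. Hu. Contravariant universe subtyping, formalized, mechanized. arXiv:2610.14925.
13. M. Lennon-Bertrand. What does it take to certify a conversion checker? FSCD 2025.
14. Y. Liu, S. Weirich. Algorithmic conversion with surjective pairing: a syntactic and untyped approach. POPL 2026.
15. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
16. B. Moon, H. Eades III, D. Orchard. Graded modal dependent type theory. ESOP 2021. With supplement: arXiv:2010.13163.
17. V. van Oostrom, F. van Raamsdonk. Weak orthogonality implies confluence: the higher-order case. LFCS 1994.
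18. T. Streicher, B. Reus. Classical logic, continuation semantics and abstract machines. Journal of Functional Programming 8(6), 1998.
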